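\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{algo}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calC}{\mathcal{C}}
\DeclareMathOperator*{\argmax}{argmax}

\title{A Short Proof of the Optimality of Penalized Neighbor Voting\\ in the Stochastic Block Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Refining a rough partition one node at a time is a standard route to optimal community detection. Gao, Ma, Zhang and Zhou proved that one round of penalized neighbor voting attains the minimax misclassification proportion in the stochastic block model, allowing unknown and unequal edge probabilities, unequal community sizes and a growing number of communities. We give a short, self-contained proof of their theorem, for the same algorithm and in the same generality. The errors due to estimated parameters and to mislabeled neighbors are bounded together, by one application of the mean value theorem to a function of three variables. The only concentration result used is Bernstein's inequality. The proof also gives a finite sample bound and removes a factor $\log k$ from the condition on the initializer.
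\end{abstract}

\section{Introduction}\label{sec:intro}

Many networks consist of groups of nodes that are linked more densely to each other than to the rest, and recovering these groups is a basic task of network analysis. Its standard theoretical setting is the stochastic block model (SBM) \cite{holland}, in which $n$ nodes belong to $k$ communities and edges appear independently, with probabilities determined by the communities of their endpoints. Zhang and Zhou \cite{zz} showed that, for communities of equal size, the minimax proportion of misclassified nodes is $\exp(-(1+o(1))nI^*/k)$, where $I^*$ is the R\'enyi divergence of order $\frac12$ between the two edge distributions. Gao, Ma, Zhang and Zhou \cite{gmzz} attained this rate in polynomial time. Their main theorem states that any sufficiently accurate initializer becomes optimal after a round of leave-one-out penalized neighbor voting. See \cite{survey} for a review.

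The leave-one-out scheme has since been adapted to weighted networks \cite{xjl}, hypergraphs \cite{clw}, general interaction spaces \cite{adl} and multilayer networks \cite{clm}. Other work changes the refinement step. The normalized vote of \cite{dcbm} avoids parameter estimation, but its guarantee loses a constant factor in the exponent for two communities of unequal size. Liu, Wang and Yue \cite{lwy} attain a local minimax exponent by variational EM. Zhou \cite{zhou} matches the oracle risk up to a constant factor, for fixed $k$ and a sparse, well conditioned model, from an initializer whose error is of the order of the inverse degree. These results concern other procedures or other models. For the theorem of \cite{gmzz} in its full generality, we know of no earlier proof simpler than the original one.

The contribution of this paper is such a proof. It rests on two observations. First, each voter contributes to the Chernoff bound a factor
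\begin{equation}\label{eq:F}
F(x,y,r)=r\sqrt{\frac{x}{y}}+(1-r)\sqrt{\frac{1-x}{1-y}},
\end{equation}
where $x,y$ are the two estimated edge probabilities and $r$ is the actual one. At the ideal arguments this factor is $e^{-I^*/2}$. The gradients of the two summands in \eqref{eq:F} nearly cancel, so $F$ is insensitive to errors in all three arguments at once. Second, the signal-to-noise assumption already forces the edge densities of \emph{all} sets of community size to concentrate simultaneously. One event, defined without reference to the initializer, therefore controls parameter estimation in all $n$ leave-one-out problems.

Several ingredients are borrowed. The algorithm, the conditioning on the graph with one node removed, the alignment of labels by overlap and the final use of Markov's inequality come from \cite{gmzz}. Bounding a testing error through the square root of a likelihood ratio is classical, and is used for block models in \cite{zz,xjl,adl}. The principle that such bounds survive small perturbations of the hypotheses goes back to the robust tests of Le Cam and Birg\'e \cite{lecam,birge}. Union bounds over all labelings are familiar from \cite{bc,cwa}.

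Section~\ref{sec:method} describes the model and the algorithm, and Section~\ref{sec:result} states the results. Section~\ref{sec:discussion} compares the argument with the original one and records a consequence. The proofs are in Section~\ref{sec:proof}.

Finally, some notation. We write $[n]=\{1,\dots,n\}$, $x\vee y=\max(x,y)$, and $S\triangle T$ for the symmetric difference of two sets. For an $n\times n$ matrix $M$ and $S,T\subset[n]$, let $\bar M(S,T)$ be the average of $M_{vw}$ over all $(v,w)\in S\times T$ with $v\ne w$.

\section{Problem formulation and methodology}\label{sec:method}

\subsection{Model and parameter spaces}

Let $k\ge2$, let $\sigma:[n]\to[k]$, and let $B\in[0,1]^{k\times k}$ be symmetric. We observe a symmetric matrix $A$ with zero diagonal, whose entries above the diagonal are independent Bernoulli variables with means $P_{uv}=B_{\sigma(u)\sigma(v)}$. Put $\calC_i=\sigma^{-1}(i)$ and $n_i=|\calC_i|$, and write
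\[
p=a/n,\qquad q=b/n,\qquad \Delta=p-q.
\]
Throughout, $0<q<p\le1-\epsilon$ and
\begin{equation}\label{eq:model}
\frac{n}{\beta k}-1\le n_i\le\frac{\beta n}{k}+1\ \ (i\in[k]),\qquad
\max_{i\ne j}B_{ij}=q,\qquad
p=\min_iB_{ii}\le\max_iB_{ii}\le\alpha p.
\end{equation}
Here $\epsilon\in(0,1)$ and $\alpha,\beta\ge1$ are constants, while $k,a,b$ may vary with $n$.

Two parameter spaces are considered in \cite{gmzz}. The homogeneous space $\Theta_0=\Theta_0(n,k,a,b,\beta)$ consists of the pairs $(B,\sigma)$ in \eqref{eq:model} with $B_{ii}=p$ and $B_{ij}=q$ for all $i\ne j$. The general space $\Theta_1=\Theta(n,k,a,b,\lambda,\beta;\alpha)$ consists of the pairs in \eqref{eq:model} for which the off-diagonal entries of $B$ average at least $q/\alpha$ and the $k$th singular value of $P$ is at least $\lambda$. We shall not need these last two restrictions.

The loss of an estimator $\wh\sigma$ is
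\begin{equation}\label{eq:loss}
\ell(\wh\sigma,\sigma)=\min_{\pi}\frac1n\bigl|\{v:\wh\sigma(v)\ne\pi(\sigma(v))\}\bigr|,
\end{equation}
where $\pi$ ranges over the permutations of $[k]$.

\subsection{Main algorithm}

Let $A_{-u}$ be $A$ without row and column $u$, and let $\sigma^0$ be any method that partitions a graph into $k$ groups. Given estimates $\wh p,\wh q$, define
\begin{equation}\label{eq:rho}
t=\frac12\log\frac{\wh p(1-\wh q)}{\wh q(1-\wh p)},\qquad
\rho(\wh p,\wh q)=-\frac1{2t}\log\frac{\wh pe^{-t}+1-\wh p}{\wh qe^{t}+1-\wh q}.
\end{equation}

\begin{algo}[{\cite[Algorithm 1]{gmzz}}]\label{algo}
\leavevmode
\begin{enumerate}
\item \emph{Penalized neighbor voting.} For each $u\in[n]$, run $\sigma^0$ on $A_{-u}$. Call the result $\sigma_u^0$, and put $\wt\calC_l^u=\{v\ne u:\sigma_u^0(v)=l\}$. Compute
\[
\wh p_u=\min_l\bar A(\wt\calC_l^u,\wt\calC_l^u),\qquad
\wh q_u=\max_{l\ne l'}\bar A(\wt\calC_l^u,\wt\calC_{l'}^u),\qquad
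\rho_u=\rho(\wh p_u,\wh q_u).
\]
Extend $\sigma_u^0$ to a labeling $\wh\sigma_u$ of $[n]$ by
\[
\wh\sigma_u(u)=\argmax_{l\in[k]}\sum_{v\in\wt\calC_l^u}(A_{uv}-\rho_u).
\]
\item \emph{Consensus.} Output $\wh\sigma(1)=\wh\sigma_1(1)$ and, for $u\ge2$,
\[
\wh\sigma(u)=\argmax_{l\in[k]}\bigl|\{v:\wh\sigma_1(v)=l\}\cap\{v:\wh\sigma_u(v)=\wh\sigma_u(u)\}\bigr|.
\]
\end{enumerate}
\end{algo}

Ties and undefined expressions may be resolved arbitrarily. If $\sigma^0$ is randomized, we regard its random seed, which is independent of $A$, as part of $A_{-u}$.

\section{Theoretical properties}\label{sec:result}

Define
\[
I^*=-2\log\Bigl(\sqrt{pq}+\sqrt{(1-p)(1-q)}\Bigr),\qquad
m=\begin{cases}n/2,&k=2,\\ n/(\beta k),&k\ge3.\end{cases}
\]
The benchmark is the minimax rate $\exp(-(1+o(1))mI^*)$ of \cite{zz}. The requirement on the initializer is the following. In $\ell(\sigma_u^0,\sigma)$ we do not count the unlabeled node $u$; counting it as an error would only make the requirement stronger.

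\begin{condition}\label{cond}
For some constants $C_0,\delta>0$ and some sequence $\gamma=\gamma_n>0$, we have $\Prob_{B,\sigma}\{\ell(\sigma_u^0,\sigma)>\gamma\}\le C_0n^{-(1+\delta)}$ for all $u\in[n]$ and all $(B,\sigma)\in\Theta$.
\end{condition}

Our goal is the main theorem of \cite{gmzz}, which is Theorem~2 in the arXiv version. We follow the numbering of that version.

\begin{theorem}[\cite{gmzz}]\label{thm:gmzz}
Let $a\asymp b$ and $\frac{(a-b)^2}{ak\log k}\to\infty$. Assume Condition~\ref{cond} in one of two cases:
\begin{enumerate}
\item[(i)] $\Theta=\Theta_0$ and $\gamma=o\bigl(\frac1{k\log k}\bigr)$;
\item[(ii)] $\Theta=\Theta_1$, $\gamma=o\bigl(\frac1{k\log k}\bigr)$ and $\gamma=o\bigl(\frac{a-b}{ak}\bigr)$.
\end{enumerate}
Then, for some sequence $\eta\to0$, the output of Algorithm~\ref{algo} satisfies
\[
\sup_{(B,\sigma)\in\Theta}\Prob_{B,\sigma}\Bigl\{\ell(\wh\sigma,\sigma)\ge e^{-(1-\eta)mI^*}\Bigr\}\to0 .
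\]
\end{theorem}

Both cases are contained in one finite sample bound, which has a single small parameter.

\begin{theorem}\label{thm:main}
For each $K\ge1$ there are constants $c_*,C_*>0$, depending only on $K,\alpha,\beta,\epsilon$, with the following property. Suppose that $(B,\sigma)$ satisfies \eqref{eq:model}, that $a\le Kb$, and that any two entries of $B$ differ by at most $\omega\Delta$, where $\omega\ge1$. If $\gamma\ge0$ and
\begin{equation}\label{eq:zeta}
\zeta:=k\gamma\omega+\sqrt{\frac{ak\log k}{(a-b)^2}}\le c_*,
\end{equation}
then the output of Algorithm~\ref{algo} satisfies
\begin{equation}\label{eq:main}
\Prob\Bigl\{\ell(\wh\sigma,\sigma)\ge e^{-(1-C_*\zeta)mI^*}\Bigr\}
\le\Prob\Bigl\{\max_u\ell(\sigma_u^0,\sigma)>\gamma\Bigr\}+3k^{-1/\zeta}.
\end{equation}
\end{theorem}

To deduce Theorem~\ref{thm:gmzz}, take $\omega=1$ in case (i) and $\omega=\alpha a/(a-b)$ in case (ii). In each case $\zeta$ does not depend on $(B,\sigma)$ and tends to zero. By Condition~\ref{cond}, the right side of \eqref{eq:main} is at most $C_0n^{-\delta}+3\cdot2^{-1/\zeta}\to0$. So Theorem~\ref{thm:gmzz} holds with $\eta=C_*\zeta$.

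\begin{remark}\label{rmk:gamma}
This deduction uses only $\gamma=o(1/k)$ in case (i), and only $\gamma=o(\frac{a-b}{ak})$ in case (ii). The assumption $\gamma=o(\frac1{k\log k})$, which \cite[Remark 2]{gmzz} relaxes when $a$ and $b$ are known, is thus not needed when they are estimated either.
\end{remark}

\section{Discussion}\label{sec:discussion}

\subsection{Comparison with the original proof}

\paragraph{The vote.}
In \cite[Lemma 2]{gmzz}, voters are sorted according to whether their initial labels are right, and the Chernoff bound is split into a main factor, a factor for unequal community sizes and a factor for mislabeled voters. Each needs its own estimate, and the data-driven $t$ must be compared with its population value. A further decomposition, based on stochastic ordering, treats $\Theta_1$ \cite[Lemma 3]{gmzz}. Here these steps are replaced by the gradient bound \eqref{eq:grad}. Since we get the same bound per voter on both sides of the vote, unequal sizes need no correction, and the two parameter spaces differ only in the value of $\omega$.

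\paragraph{Parameter estimation.}
In \cite[Lemma 1]{gmzz}, the union bound runs over the sets within distance $\gamma n$ of a true community. This produces terms in $\gamma\log(1/\gamma)$ and $\log n$, which are followed through both regimes of Bernstein's inequality and lead to the condition $\gamma=o(\frac{1}{k\log k})$. Lemma~\ref{lem:density} below involves neither $\gamma$ nor the omitted node, and needs only the Gaussian regime.

\paragraph{The conclusion.}
In \cite{gmzz}, the failure probability of the initializer passes through Markov's inequality, so rates above and below $n^{-(1+\delta/2)}$ are treated separately. We count only the wrong votes that follow a successful initialization. One computation then covers both weak and strong consistency.

\subsection{Implication for spectral initialization}

It is shown in \cite[Theorem 3 and the proof of Theorem 6]{gmzz} that if $a\asymp b$ and $(a-b)^2/(ak^3)\to\infty$, then spectral clustering of the trimmed adjacency matrix satisfies Condition~\ref{cond} on $\Theta_0$ with $\gamma=O(ak^2/(a-b)^2)$. This is $o(1/k)$, so by Remark~\ref{rmk:gamma} the resulting data-driven procedure satisfies the conclusion of Theorem~\ref{thm:gmzz} under the same assumptions. Theorem~6 of \cite{gmzz} requires $(a-b)^2/(ak^3\log k)\to\infty$ for this. The proofs below do not use this or any other result of \cite{gmzz}.

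\section{Proofs of main results}\label{sec:proof}

It remains to prove Theorem~\ref{thm:main}, whose assumptions are in force from now on. All constants, including those in $O(\cdot)$, depend only on $K,\alpha,\beta,\epsilon$. The constant $c_*$ is chosen last, so $\zeta$ may be assumed smaller than any such constant.

Put $J=\Delta^2/p\le1$, so that $nJ=(a-b)^2/a$. The definition of $I^*$ gives
\begin{equation}\label{eq:I}
e^{-I^*/2}\ge\epsilon,\qquad
I^*\ge2(1-e^{-I^*/2})\ge(\sqrt p-\sqrt q)^2\ge J/4 .
\end{equation}
The definition of $\zeta$ gives, for $\zeta\le\log2$,
\begin{equation}\label{eq:snr}
\frac{nJ}{k}\ge\frac{\log k}{\zeta^2},\qquad
\frac nk\ge\frac1\zeta,\qquad
d:=\gamma n+1\le\frac{2\zeta n}{k}.
\end{equation}

\subsection{Two lemmas}

The first lemma bounds the error of one vote when every parameter is slightly wrong.

\begin{lemma}\label{lem:vote}
Let $0\le s\le\min(\frac1{3K},\frac\epsilon2)$. Let $\wh p,\wh q$ be numbers with $|\wh p-p|\vee|\wh q-q|\le s\Delta$, and put $\rho=\rho(\wh p,\wh q)$. Let $S,T$ be disjoint nonempty finite sets, and let $(X_v)_{v\in S\cup T}$ be independent Bernoulli variables whose means average at least $p-s\Delta$ over $S$ and at most $q+s\Delta$ over $T$. Then, for a constant $C_1$,
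\[
\Prob\Bigl\{\sum_{v\in T}(X_v-\rho)\ge\sum_{v\in S}(X_v-\rho)\Bigr\}
\le\exp\Bigl(-(1-C_1s)\frac{|S|+|T|}{2}I^*\Bigr).
\]
\end{lemma}

\begin{proof}
We have $0<\wh q<\wh p<1$, so $t>0$ in \eqref{eq:rho}. Let $L(1)=\sqrt{\wh p/\wh q}$ and $L(0)=\sqrt{(1-\wh p)/(1-\wh q)}$. For $X\sim\mathrm{Bern}(r)$ and $F$ as in \eqref{eq:F},
\[
\E L(X)=F(\wh p,\wh q,r),\qquad \E[L(X)^{-1}]=F(\wh q,\wh p,r).
\]
Both are affine in $r$; the first is increasing and the second decreasing. Also
\begin{equation}\label{eq:affinity}
F(x,y,y)=F(y,x,x)=\sqrt{xy}+\sqrt{(1-x)(1-y)}.
\end{equation}
Since $e^{tX}=L(X)/L(0)$, equations \eqref{eq:rho} and \eqref{eq:affinity} give
\[
e^{-2t\rho}=\frac{L(0)\,F(\wh q,\wh p,\wh p)}{F(\wh p,\wh q,\wh q)/L(0)}=L(0)^2,
\qquad\text{and hence}\qquad e^{t(X-\rho)}=L(X).
\]
By Markov's inequality, followed by the AM--GM inequality on each of $T$ and $S$, the probability in the lemma is at most
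\begin{equation}\label{eq:product}
\prod_{v\in T}\E L(X_v)\prod_{v\in S}\E[L(X_v)^{-1}]
\le F(\wh p,\wh q,q+s\Delta)^{|T|}\,F(\wh q,\wh p,p-s\Delta)^{|S|}.
\end{equation}

We claim that
\begin{equation}\label{eq:grad}
\nabla F=O(\Delta/p)\quad\text{on the cube }Q=[q-s\Delta,\,p+s\Delta]^3.
\end{equation}
Indeed, $F(z)=G(z)+G(\mathbf1-z)$, where $\mathbf 1=(1,1,1)$ and $G(x,y,r)=r\sqrt{x/y}$. The gradient
\[
\nabla G(x,y,r)=\Bigl(\frac r{2y}\sqrt{\frac yx},\ -\frac r{2y}\sqrt{\frac xy},\ \sqrt{\frac xy}\Bigr)
\]
is a smooth function of the ratios $x/y$ and $r/y$ alone. The coordinates of any $z\in Q$ differ by at most $2\Delta$ and lie in $[p/(2K),2p]$, and those of $\mathbf1-z$ lie in $[\epsilon/2,1]$. At both points, therefore, the ratios stay in a fixed compact subset of $(0,\infty)$ and equal $1+O(\Delta/p)$. So $\nabla G(z)$ and $(\nabla G)(\mathbf1-z)$ both equal $(\frac12,-\frac12,1)+O(\Delta/p)$. Their difference is $\nabla F(z)$, which proves \eqref{eq:grad}.

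The two arguments of $F$ in \eqref{eq:product} lie in $Q$. In each coordinate they are within $s\Delta$ of $(p,q,q)$ and $(q,p,p)$ respectively, where $F=e^{-I^*/2}$ by \eqref{eq:affinity}. By the mean value theorem and \eqref{eq:I}, both values of $F$ are at most
\[
e^{-I^*/2}+O(sJ)\le e^{-I^*/2}\bigl(1+C_1sI^*/2\bigr)\le e^{-(1-C_1s)I^*/2}.\qedhere
\]
\end{proof}

The second lemma controls every edge density that the algorithm could compute from a good initialization. Call $S\subset[n]$ \emph{admissible} if $\frac n{2\beta k}\le|S|\le\frac{2\beta n}k$.

\begin{lemma}\label{lem:density}
There is a constant $C_2$ such that the following event $D$ has probability at least $1-2k^{-1/\zeta}$: for all admissible $S,T$ that are equal or disjoint,
\[
|\bar A(S,T)-\bar P(S,T)|\le C_2\zeta\Delta .
\]
\end{lemma}

\begin{proof}
With $M=2\beta n/k$, the number of admissible sets is at most
\[
\sum_{j\le M}\binom nj\le k^M\Bigl(1+\frac1k\Bigr)^n\le k^Me^{n/k}\le k^{4\beta n/k}.
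\]
Each $\bar A(S,T)$ is an average of $N\ge n^2/(4\beta k)^2$ independent Bernoulli variables with means at most $\alpha p$. Bernstein's inequality \cite[Chapter 2]{blm} gives, for $0<x\le p$,
\[
\Prob\bigl\{|\bar A(S,T)-\bar P(S,T)|>x\bigr\}
\le2\exp\Bigl(-\frac{Nx^2}{2\alpha p+2x/3}\Bigr)\le2\exp\Bigl(-\frac{Nx^2}{3\alpha p}\Bigr).
\]
Take $x=C_2\zeta\Delta$ with $C_2^2=432\alpha\beta^3$. Then $x\le p$ for small $\zeta$, and by \eqref{eq:snr},
\[
\frac{Nx^2}{3\alpha p}\ge\frac{9\beta n}k\cdot\frac{\zeta^2nJ}k\ge\frac{9\beta n}k\log k.
\]
There are at most $k^{8\beta n/k}$ pairs $(S,T)$, so $\Prob(D^c)\le2k^{-\beta n/k}\le2k^{-1/\zeta}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
For each $u$, let $\pi_u$ be the first permutation, in a fixed order, that attains $\ell(\sigma_u^0,\sigma)$ in \eqref{eq:loss}. Let $S_i^u=\wt\calC^u_{\pi_u(i)}$ be the corresponding estimate of $\calC_i$. With $s=(C_2+4\beta)\zeta$, define the events
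\[
H_u=\{\ell(\sigma_u^0,\sigma)\le\gamma\},\qquad
E_u=H_u\cap\bigl\{|\wh p_u-p|\vee|\wh q_u-q|\le s\Delta\bigr\}.
\]
The permutation $\pi_u$, the sets $S_i^u$, the estimates $\wh p_u,\wh q_u$ and both events are determined by $A_{-u}$.

\medskip\noindent
$1^\circ$ \emph{Estimation.} On $H_u$ we have $|S_i^u\triangle\calC_i|\le d$ for all $i$. Moreover $n_i+n_j\ge2m-2$ for $i\ne j$, and $m\ge n/(\beta k)$. By \eqref{eq:model} and \eqref{eq:snr}, every $S_i^u$ is therefore admissible, and
\begin{equation}\label{eq:size}
\tfrac12\bigl(|S_i^u|+|S_j^u|\bigr)\ge m-1-d\ge(1-3\beta\zeta)m\qquad(i\ne j).
\end{equation}
Since $|S_i^u\setminus\calC_i|\le\gamma n$, a uniformly chosen element of $S_i^u$ lies outside $\calC_i$ with probability at most $2\beta k\gamma\le2\beta\zeta/\omega$. A uniformly chosen pair of distinct nodes in $S_i^u\times S_j^u$ has uniform marginals, and entries of $B$ differ by at most $\omega\Delta$. Hence on $H_u$, for all $i,j\in[k]$,
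\begin{equation}\label{eq:bias}
|\bar P(S_i^u,S_j^u)-B_{ij}|\le4\beta\zeta\Delta,\qquad
|\bar P(\{u\},S_j^u)-B_{\sigma(u)j}|\le2\beta\zeta\Delta .
\end{equation}
On $D\cap H_u$ it follows that $|\bar A(S_i^u,S_j^u)-B_{ij}|\le s\Delta$ for all $i,j$. Taking the minimum over $i=j$ and the maximum over $i\ne j$, we get
\begin{equation}\label{eq:incl}
D\cap H_u\subset E_u .
\end{equation}

\noindent
$2^\circ$ \emph{Voting.} Let $W$ be the number of nodes $u$ such that $E_u$ holds and $\wh\sigma_u(u)\ne\pi_u(\sigma(u))$. Fix $u$, put $i=\sigma(u)$, and condition on a value of $A_{-u}$ for which $E_u$ holds. The variables $X_v=A_{uv}$, $v\ne u$, remain independent with means $P_{uv}$. If $u$ is counted in $W$, then some $S_j^u$ with $j\ne i$ scores at least as high as $S_i^u$. Since $B_{ii}\ge p$ and $B_{ij}\le q$, the second bound in \eqref{eq:bias} shows that Lemma~\ref{lem:vote} applies with $S=S_i^u$ and $T=S_j^u$. Summing over $j$ and $u$ and using \eqref{eq:size}, we obtain, for a constant $C_3$,
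\begin{equation}\label{eq:EW}
\E W\le nk\,e^{-(1-C_1s)(1-3\beta\zeta)mI^*}\le nk\,e^{-(1-C_3\zeta)mI^*}.
\end{equation}

\noindent
$3^\circ$ \emph{Consensus.} Suppose that $D$ and all the $H_u$ hold, and let $u$ be a node not counted in $W$. By \eqref{eq:incl}, $\wh\sigma_u(u)=\pi_u(i)$ with $i=\sigma(u)$. Each of the sets
\[
U=\{v:\wh\sigma_u(v)=\pi_u(i)\},\qquad V=\{v:\wh\sigma_1(v)=\pi_1(i)\}
\]
differs from $\calC_i$ in at most $d$ nodes. For small $\zeta$, \eqref{eq:snr} gives $n_i>4d$, and so
\[
|U\cap V|\ge n_i-2d>2d\ge|U\setminus V|.
\]
The consensus step thus returns $\wh\sigma(u)=\pi_1(\sigma(u))$; for $u=1$ this holds by definition. We conclude that $\ell(\wh\sigma,\sigma)\le W/n$ on $D\cap\bigcap_uH_u$.

\medskip
Finally, \eqref{eq:I} and \eqref{eq:snr} give $mI^*\ge\frac{nJ}{4\beta k}\ge\frac{\log k}{4\beta\zeta^2}$. With $C_*=C_3+8\beta$, Markov's inequality and \eqref{eq:EW} yield
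\[
\Prob\Bigl\{W/n\ge e^{-(1-C_*\zeta)mI^*}\Bigr\}\le ke^{-8\beta\zeta mI^*}\le k^{1-2/\zeta}\le k^{-1/\zeta}.
\]
Adding $\Prob(D^c)\le2k^{-1/\zeta}$ and $\Prob(\bigcup_uH_u^c)$ proves \eqref{eq:main}.
\end{proof}

\end{document}
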